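\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\G}{\mathbf{G}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title[Counting $2$-tilting complexes by $g$-vectors]{Counting $2$-tilting complexes over Brauer graph algebras by their $g$-vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the number of $2$-tilting complexes $T$ with $g_e(T)=j$, for every edge $e$ and every integer $j$, over every Brauer graph algebra whose graph has at most one cycle. This covers all $\tau$-tilting finite Brauer graph algebras and extends a formula of Aoki for external edges of Brauer trees. For a Brauer tree with $n$ edges, we refine the count to an explicit bijection between $2$-tilting complexes and weak compositions of $n$ into $n+1$ parts. For an arbitrary Brauer graph and edge, we decide when these numbers are all finite, and show that they are then eventually periodic in $j$.
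\end{abstract}
\maketitle

\section{Introduction}

Two-term tilting complexes, or $2$-tilting complexes, over a symmetric algebra correspond to its support $\tau$-tilting modules \cite{AIR}. Over Brauer graph algebras they were classified by Adachi, Aihara and Chan \cite{AAC}. Call a connected graph with exactly one cycle an \emph{odd-cycle} or an \emph{even-cycle}, according to the length of the cycle; trees may be attached to the cycle. A Brauer graph algebra has finitely many basic $2$-tilting complexes exactly when its graph is a tree or an odd-cycle.

Let $\G$ be a Brauer graph with $n$ edges and arbitrary multiplicities, and let $B_\G$ be its algebra. For an edge $e$ and $j\in\Z$, let $\nu_e(j)$ be the number of basic $2$-tilting complexes $T$ over $B_\G$ whose $g$-vector satisfies $g_e(T)=j$. Put
\[
F_p(s):=\binom{2p-s-1}{p-1}\quad\text{for }1\le s\le p,\qquad F_p(s):=0\quad\text{otherwise}.
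\]
Aoki \cite[Theorem 1.1]{Ao} proved that $\nu_e(j)=F_n(|j|)$ if $\G$ is a tree and $e$ is \emph{external}, that is, has an endpoint of valency one. He deduced that a Brauer tree algebra has $\binom{2n}{n}$ basic $2$-tilting complexes.

Our main result removes the assumption on $e$ and allows $\G$ to have a cycle. We always have $\nu_e(0)=0$, and reversing the cyclic orderings of $\G$ exchanges $\nu_e(j)$ and $\nu_e(-j)$. So it suffices to treat $j>0$. The non-negative integers $r_a$ and $r_{a,s}$ below are explicit finite sums of products of ballot numbers, read off from $(\G,e)$ in Definition \ref{def:r}.

\begin{theorem}[Section \ref{sec:proof}]\label{thm:main}
Let $\G$ be a Brauer graph with $n$ edges and at most one cycle. Let $e$ be any edge and $j\geq1$.
\begin{enumerate}
\item If $\G$ is a tree and the components of $\G\setminus e$ have $p$ and $q$ vertices, then
\[
\nu_e(j)=\sum_{s=1}^{j}\binom{j-1}{s-1}F_p(s)F_q(j+1-s).
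\]
\item If $\G$ is an odd-cycle and $e$ lies on the cycle, then $\nu_e(j)=2^{j-1}F_n(j)$.
\item If $\G$ is an odd-cycle, $e$ is not on the cycle, and the tree component of $\G\setminus e$ has $p$ vertices, then
\[
\nu_e(j)=\sum_{s=1}^{j}\binom{j-1}{s-1}F_p(s)\sum_{a>j-s}2^{a+s-j-1}r_a
+\sum_{\substack{a\ge1,\ i,l\ge0\\ a+i+2l=j-2}}2^l\binom{a+i-1}{i}F_p(i+l+1)\,r_a .
\]
For an external edge this reads $\nu_e(j)=r_{j-2}+\sum_{a\ge j}2^{a-j}r_a$.
\item If $\G$ is an even-cycle and $e$ lies on the cycle, then
\[
\nu_e(j)=\binom{2n-2}{n-1}-\sum_{\substack{a\ge0,\ s\ge1\\ j-a\in(s+1)\Z_{>0}}}r_{a,s}.
\]
\item If $\G$ is an even-cycle and $e$ is not on the cycle, then $\nu_e(j)=\infty$ for $j\le n$ and $\nu_e(j)=0$ for $j>n$.
\end{enumerate}
\end{theorem}

In (4), every $\nu_e(j)$ is finite although $B_\G$ is $\tau$-tilting infinite. Two features of Aoki's formula fail for external edges of odd-cycles: the answer is not determined by $n$ and $j$, and it is not symmetric in $j$ (Example \ref{ex}).

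The proof rests on a finer count. Let $G_0$ and $G_1$ be the sets of vertices and edges. For $g\in\R^{G_1}$ and $v\in G_0$, let $d_v(g)$ be the sum of the $g_f$ over the edges $f$ at $v$, a loop being counted twice. Given signs $\epsilon\in\{\pm1\}^{G_0}$, put
\[
y_v(g):=\epsilon_vd_v(g),\qquad \alpha(T):=\bigl(\max\{-y_v(g(T)),0\}\bigr)_{v\in G_0}.
\]
We write $|\alpha|$ for the sum of the entries of $\alpha$.

\begin{theorem}[Section \ref{sec:comp}]\label{thm:joint}
Let $\alpha\in\Z_{\ge0}^{G_0}$.
\begin{enumerate}
\item Let $\G$ be a tree and $\epsilon$ a proper $2$-colouring. Exactly $\binom{n}{|\alpha|}$ basic $2$-pretilting complexes satisfy $\alpha(T)=\alpha$, and each has $|\alpha|$ indecomposable summands. In particular, $T\mapsto\alpha(T)$ is a bijection from the basic $2$-tilting complexes to the weak compositions of $n$ into $n+1$ parts. Its inverse sends $\alpha$ to the complex whose $g$-vector cone has in its interior the vector given by $y_v=n-(n+1)\alpha_v$.
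\item Let $\G$ be an odd-cycle, $e$ an edge on the cycle, and $\epsilon$ the proper $2$-colouring of $\G\setminus e$ which is $+1$ at the endpoints of $e$. For $j\ge1$, the number of basic $2$-pretilting complexes with $\alpha(T)=\alpha$ and $g_e(T)=j$ is the coefficient of $t^{n-|\alpha|-j}$ in $(1+t)^{n+1}(2+t)^{j-1}$. Each has $|\alpha|+j$ indecomposable summands.
\end{enumerate}
\end{theorem}

Part (1) explains both of Aoki's binomial coefficients bijectively. It also shows that $F_n(|j|)$ counts the $2$-tilting complexes with $d_v=j$ at \emph{every} vertex $v$ of a tree.

To prove Theorem \ref{thm:main}, we write $\sum_{j>0}\nu_e(j)x^j$ as an integral over the $g$-vector fan. The geometric model makes the integrand explicit, and Theorem \ref{thm:joint} evaluates the integral. The same model gives the following result, with no assumption on the graph.

\begin{theorem}[Section \ref{sec:general}]\label{thm:general}
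Let $e$ be an edge of an arbitrary Brauer graph $\G$. If every component of $\G\setminus e$ is a tree or an odd-cycle, then all $\nu_e(j)$ are finite and the sequence $(\nu_e(j))_{j\ge1}$ is eventually periodic. Otherwise $\nu_e(1)=\infty$.
\end{theorem}

Thus the only pairs $(\G,e)$ outside Theorem \ref{thm:main} for which all $\nu_e(j)$ are finite have first Betti number two. We do not obtain a closed formula for them. By the reduction in \cite[Section 2.3]{Ao}, all three theorems also hold for $2$-silting and $2$-presilting complexes over the complete gentle algebra of $\G$.

We now compare with earlier work. Asashiba, Mizuno and Nakashima \cite{AMN} showed that a Brauer tree algebra has $\binom nk\binom{n+k}{k}$ basic $2$-pretilting complexes with $k$ summands; Theorem \ref{thm:joint}(1) refines this. Aoki, Higashitani, Iyama, Kase and Mizuno \cite{AHIKM} identified the $g$-polytopes of trees and odd-cycles with the root polytopes of types $A$ and $C$, which determines the corresponding numbers for odd-cycles. The map $d$ underlies their identification; see also \cite{HL}.

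Theorem \ref{thm:main}(1) can also be deduced from the gluing theorem \cite[Theorem 1.2]{Ao}, on which our Proposition \ref{prop:glue} is modelled. To our knowledge, parts (2)--(5) are new. The bijection in Theorem \ref{thm:joint}(1) is modelled on Postnikov's degree vectors for triangulations of products of simplices \cite[Section 12]{Po}, and could be derived from his results together with \cite{AHIKM}. Related bijections appear in \cite{Ad} for Nakayama algebras and in \cite{ABD} for flow cones. Counting faces by means of lattice points follows \cite{AMN,AHIKM}, and the periodicity argument is a combinatorial form of the Dehn twists used in \cite{AY}.

Section \ref{sec:prelim} fixes notation, and Section \ref{sec:model} describes the geometric model by a bracket rule. Section \ref{sec:comp} proves Theorem \ref{thm:joint} and a gluing formula. Section \ref{sec:proof} proves Theorems \ref{thm:main} and \ref{thm:general}.

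\section{Preliminaries}\label{sec:prelim}

\subsection{Brauer graphs}
A Brauer graph is a finite connected graph with a cyclic ordering of the half-edges at each vertex and a positive multiplicity at each vertex. Loops and multiple edges are allowed. We follow the conventions of \cite{Ao}: the field is algebraically closed, modules are right modules, and cyclic orderings are drawn counterclockwise. The multiplicities play no role below.

We write $\|\cdot\|$ for the $\ell^1$-norm, $\one_v$ for the basis vector of a vertex $v$, and $t_+:=\max\{t,0\}$. The following facts are proved by removing the leaves of a spanning tree one at a time.
\begin{itemize}
\item For a properly coloured tree, $y$ is an isomorphism from $\Z^{G_1}$ onto $\{y\in\Z^{G_0}\mid\sum y_v=0\}$.
\item For an odd-cycle coloured as in Theorem \ref{thm:joint}(2), we have $\sum y_v=2g_e$, and $y$ is an isomorphism from $\Z^{G_1}$ onto the lattice of vectors with even sum.
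\item For a properly coloured even-cycle and an edge $e$ on the cycle, $(g_e,y)$ is an isomorphism from $\Z^{G_1}$ onto $\Z\times\{y\in\Z^{G_0}\mid\sum y_v=0\}$.
\end{itemize}

\subsection{$2$-tilting complexes}
A complex $T=(T^{-1}\to T^0)$ of finitely generated projective $B_\G$-modules is \emph{$2$-pretilting} if $\operatorname{Hom}(T,T[i])=0$ in the homotopy category for all $i\ne0$. Its \emph{$g$-vector} is given by $[T^0]-[T^{-1}]=\sum_e g_e(T)[P_e]$. Complexes are counted up to isomorphism.

We use the following facts from \cite{AIR,DIJ}. A basic $2$-pretilting complex is tilting if and only if it has $n$ indecomposable summands $T_1,\dots,T_n$. In that case the $g(T_i)$ form a basis of $\Z^{G_1}$, and we call the cone they span the \emph{chamber} of $T$. The cones of all basic $2$-pretilting complexes form a fan whose maximal cones are the chambers. Each cone of dimension $n-1$ lies in exactly two chambers.

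The duality $\operatorname{Hom}(-,B_\G)[1]$ negates $g$-vectors, and $B_\G^{\rm op}$ is the algebra of the graph with reversed cyclic orderings. This gives the reduction to $j>0$.

\section{A geometric model of $2$-tilting complexes}\label{sec:model}

\subsection{Laminations via brackets}
Embed $\G$ in its closed oriented surface. The dual edges $e^*$ cut the surface into polygons, one around each vertex. A \emph{laminate} is a simple curve, up to isotopy, with the following properties. It is closed or spirals into a vertex at each end. It crosses at least one dual edge, and at each crossing with $e^*$ the two ends of $e$ lie on opposite sides of it.

A crossing is \emph{positive} if the vertex of the polygon being entered lies on the left, and \emph{negative} otherwise. The signed numbers of crossings form the $g$-vector. A non-closed laminate is an \emph{arc}. A \emph{lamination} is a finite multiset of pairwise disjoint laminates, and its $g$-vector is the sum of theirs.

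\begin{theorem}[{\cite[Theorems 1.4 and 1.6]{AY}, \cite[Theorem 4.6]{AAC}}]\label{thm:model}
The $g$-vector is a bijection from laminations to $\Z^{G_1}$. There is a bijection, preserving $g$-vectors, from arcs to indecomposable $2$-pretilting complexes over $B_\G$. Under it, laminations without closed curves correspond to $2$-pretilting complexes.
\end{theorem}

The statement in \cite{AY} concerns complete gentle algebras, and passes to $B_\G$ by \cite[Section 2.3]{Ao}.

The lamination $D(g)$ with $g$-vector $g\in\Z^{G_1}$ is drawn as follows. Put $|g_e|$ parallel \emph{strands} along each edge $e$. At a vertex $v$, read the ends of the strands counterclockwise, writing an opening bracket if $g_e>0$ and a closing bracket if $g_e<0$. Match the brackets of this cyclic word, and join each opening bracket to its partner, going counterclockwise around $v$. There remain $|d_v(g)|$ brackets, all of one kind. Let these ends spiral into $v$, counterclockwise if they are opening and clockwise otherwise.

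Matched intervals are nested or disjoint and contain no unmatched bracket. So the resulting curves are disjoint laminates, and their total $g$-vector is $g$. The next lemma is read off from this construction.

\begin{lemma}\label{lem:basic}
Each laminate follows a walk in $\G$ without backtracking. A closed laminate has $d=0$, and an arc has $\|d\|=2$. Within one lamination, the numbers $g_e(\gamma)$ for a fixed $e$ never have opposite signs, and neither do the numbers $d_v(\gamma)$ for a fixed $v$. The arcs of $D(g)$ have $|d_v(g)|$ ends at $v$, so there are $\|d(g)\|/2$ of them.
\end{lemma}

In particular each chamber lies on one side of the hyperplane $g_e=0$, so $\nu_e(0)=0$. If $\G$ is a tree or an odd-cycle, then $d$ is injective. Hence there are no closed laminates and finitely many arcs, and the chambers cover $\R^{G_1}$.

\subsection{Following a walk}
Let $w=(e_1,\dots,e_M)$ be a walk without backtracking. Its \emph{$i$-th passage} leads from $e_i$ to $e_{i+1}$ through a vertex $v_i$, and is called odd or even according to $i$. Let $f_1,\dots,f_a$ be the other half-edges at $v_i$ on the left and $f'_1,\dots,f'_b$ those on the right, each list starting next to $e_i$. For $g\in\Z^{G_1}$, the passage has the following \emph{steps}:
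\[
\begin{array}{c|c|c}
&\text{left steps}&\text{right steps}\\\hline
i\text{ odd}& g_{f_1}+\dots+g_{f_a}-d_{v_i}& g_{f'_1},\ \dots,\ g_{f'_b}\\
i\text{ even}& -g_{f_1},\ \dots,\ -g_{f_a}& d_{v_i}-g_{f'_1}-\dots-g_{f'_b}
\end{array}
\]
Let $\lambda,\rho$ be integers with $\lambda+\rho+1=g_{e_1}$. The \emph{left values} are $\lambda$ and the numbers obtained from it by adding the left steps of $w$ one at a time. The \emph{right values} are obtained from $\rho$ in the same way. Let $\lambda_i,\rho_i$ be the values reached after $i-1$ passages. The steps of passage $i$ add up to $(-1)^i(g_{e_i}+g_{e_{i+1}})$, so
\begin{equation}\label{eq:sum}
\lambda_i+\rho_i+1=(-1)^{i-1}g_{e_i}.
\end{equation}

\begin{lemma}\label{lem:walk}
Suppose $\lambda,\rho\ge0$. The strand of $D(g)$ on $e_1$ with $\lambda$ strands on its left continues along $w$ if and only if all left and right values are non-negative. In that case it has $\lambda_i$ strands on its left and $\rho_i$ on its right on $e_i$.
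\end{lemma}

\begin{proof}
By induction it suffices to treat one passage. Let $i$ be odd, so that the strand arrives as an opening bracket. In counterclockwise order it is followed by $\rho_i$ opening brackets, then by the brackets of $f'_1,\dots,f'_b$, and then by those of $e_{i+1}$. It stays open past $f'_b$ exactly when $\rho_i+g_{f'_1}+\dots+g_{f'_l}\ge0$ for all $l\le b$.

At that point $\rho_{i+1}$ later brackets are still open. So it is closed on $e_{i+1}$ exactly when $-g_{e_{i+1}}\ge\rho_{i+1}+1$, which by \eqref{eq:sum} means $\lambda_{i+1}\ge0$. It then has $\rho_{i+1}$ strands on its right. The even case is the mirror image.
\end{proof}

\subsection{An integral formula}
Fix an edge $e$. On the chamber of a complex $T$ with $g_e(T)>0$, define
\[
c_k\Bigl(\sum_i t_i\,g(T_i)\Bigr):=\sum_{i:\ g_e(T_i)=k}t_i\qquad(k\ge0).
\]
At a lattice point $g$, this is the number of arcs of $D(g)$ with $g_e=k$. Let $x_0=1$ and $x_1,x_2,\ldots>0$. Since the $t_i$ are unimodular coordinates, we have
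\begin{equation}\label{eq:int}
\Phi_\G(x_1,x_2,\dots):=\sum_{T:\ g_e(T)>0}\ \prod_{i=1}^n x_{g_e(T_i)}=\int\exp\Bigl(-\sum_{k\ge0}\frac{c_k(g)}{x_k}\Bigr)\,dg ,
\end{equation}
where the integral is over the union of these chambers. For $x_k=x^k$, the left side is $\sum_{j\ge1}\nu_e(j)x^j$.

\section{Compositions and gluing}\label{sec:comp}

\subsection{Proof of Theorem \ref{thm:joint}}
(1) Every arc has $y=\one_u-\one_v$ for some $u\neq v$; call $v$ its \emph{head}. By Lemma \ref{lem:basic}, $\alpha_v(T)$ is the number of summands of $T$ with head $v$. So $T$ has $|\alpha(T)|$ summands.

Let $M(\alpha)$ be the number to be found. Fix $b\in\Z_{\ge0}^{G_0}$ with support of size $s$. We count in two ways the $2$-pretilting complexes $T$, not necessarily basic, with $\alpha(T)=b$. They arise from basic complexes by choosing multiplicities. They also correspond to the integer vectors $y$ with sum zero and negative part $b$. Hence
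\[
\sum_{\alpha}M(\alpha)\prod_{v:\ b_v>0}\binom{b_v-1}{\alpha_v-1}=[t^{n-s}](1+t)^{|b|+n-s},
\]
where $\alpha$ runs over the vectors $\alpha\le b$ with the same support as $b$. These equations are unitriangular, so they determine $M$. Since
\begin{equation}\label{eq:binom}
\sum_\alpha t^{|\alpha|}\prod_{v:\ b_v>0}\binom{b_v-1}{\alpha_v-1}=t^s(1+t)^{|b|-s},
\end{equation}
they are solved by $M(\alpha)=[t^n]\,t^{|\alpha|}(1+t)^n=\binom n{|\alpha|}$.

Now let $T$ be basic tilting and $\alpha=\alpha(T)$. The vectors $\one_u-\one_v$ of its summands are linearly independent, so they are the edges of a directed spanning tree on $G_0$. Delete one of these edges, and let $C$ be the component containing its head. Then $\sum_{v\in C}\alpha_v=|C|$. When a vector $y$ is expanded in the summands of $T$, the coefficient of the deleted edge is $-\sum_{v\in C}y_v$. For $y_v=n-(n+1)\alpha_v$ this is $|C|>0$, as required.

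(2) An arc with $g_e\ge0$ has either $g_e=0$ and $y=\one_u-\one_v$, or $g_e=1$ and $y=\one_u+\one_v$. This gives the number of summands. Let $M(\alpha,j)$ be the number to be found. Counting as above the complexes with $\alpha(T)=b$ and $g_e(T)=N\ge1$, we get
\[
\sum_{\alpha,j}M(\alpha,j)\binom{N-1}{j-1}\prod_{v:\ b_v>0}\binom{b_v-1}{\alpha_v-1}=[t^{n-s-1}](1+t)^{|b|+2N+n-s-1}.
\]
This system is again unitriangular. The claimed numbers solve it, by \eqref{eq:binom} and the identity $\sum_j\binom{N-1}{j-1}t^j(2+t)^{j-1}=t(1+t)^{2N-2}$. \qed

\subsection{Ballot numbers}
Let $\bb=(b_1,\dots,b_r)$ be a sequence of positive integers with sum $p$.

\begin{definition}\label{def:ballot}
Let $\beta_i(\bb)$ be the number of $\alpha\in\Z_{\ge0}^p$ such that $|\alpha|=p-i$ and
\[
\alpha_1+\dots+\alpha_m<m\qquad\text{for }m=b_1,\ b_1+b_2,\ \dots,\ b_1+\dots+b_r .
\]
For the empty sequence, $\beta_0=1$ and $\beta_i=0$ for $i>0$. With the convention $\binom{-1}{0}=1$, put
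\[
\beta_{i,l}(\bb):=\sum_{k=0}^r\beta_i(b_k,\dots,b_1)\,\beta_l(b_{k+1},\dots,b_r),\qquad
\kappa_{a,s}(\bb):=\sum_{t=0}^a\binom{a-1}{t}\beta_{a-t,s+t}(\bb).
\]
\end{definition}

For $i\ge1$, let $\mu_i$ be the measure on $[0,\infty)$ with density $\mu_i(t)=t^{i-1}/(i-1)!$. Let $\mu_0$ be the Dirac measure at $0$. Then $\int e^{-t/x}d\mu_i=x^i$ and $\mu_i*\mu_l=\mu_{i+l}$. For $a,s\ge1$ we also have
\begin{equation}\label{eq:mu}
\mu_a(t+u)=\sum_{i=1}^a\mu_i(t)\mu_{a+1-i}(u),\qquad
\mu_s(t)\,d\mu_i(t)=\binom{s+i-2}{s-1}d\mu_{s+i-1}(t).
\end{equation}
For $z\in\R^p$, let $S_k$ be the sum of its first $b_1+\dots+b_k$ coordinates, and put
\begin{equation}\label{eq:h}
h:=-\min_{0\le k\le r}S_k,\qquad \bar h:=S_r+h,\qquad \omega_\bb:=e^{-(\|z\|-h-\bar h)/2}\,dz .
\end{equation}

\begin{proposition}\label{prop:ballot}
The following hold.
\begin{enumerate}
\item The image under $S_r$ of the restriction of $\omega_\bb$ to $\{h=0\}$ is $\sum_i\beta_i(\bb)\mu_i$.
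\item The image of $\omega_\bb$ under $(h,\bar h)$ is $\sum_{i,l}\beta_{i,l}(\bb)\,\mu_i\otimes\mu_l$.
\item The image under $(h,S_r)$ of the restriction of $\omega_\bb$ to $\{S_r>0\}$ is $\sum_{a\ge0,\,s\ge1}\kappa_{a,s}(\bb)\,\mu_a\otimes\mu_s$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We may assume $p>0$. Take the Brauer tree which is a path with vertices $1,\dots,p+1$, with unimodular coordinates $z=(y_1,\dots,y_p)$. Up to sign, $y_1+\dots+y_m$ is the coordinate of $g$ at the $m$-th edge, so it has constant sign in the interior of each chamber. Evaluate it at the interior point given by Theorem \ref{thm:joint}(1). We find that it is positive on the chamber of $\alpha$ exactly when $pm>(p+1)(\alpha_1+\dots+\alpha_m)$, that is, when $\alpha_1+\dots+\alpha_m<m$.

Hence $\{h=0\}$ is a union of chambers, and $\beta_i(\bb)$ of them have $\alpha_{p+1}=i$. On such a chamber, $S_r=-y_{p+1}$ is the sum of $i$ of the coordinates $t_1,\dots,t_p$, and $(\|z\|-S_r)/2$ is the sum of the others. So the chamber contributes $\mu_i$.

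(2) For almost all $z$, the minimum in \eqref{eq:h} is attained at a unique index $k$. Given $k$, apply (1) to the negatives of the first $b_1+\dots+b_k$ coordinates in reverse order, whose sum is $h$, and to the remaining coordinates, whose sum is $\bar h$.

(3) Substitute $\bar h=h+S_r$ in (2). By \eqref{eq:mu}, the measure $\mu_i\otimes\mu_l$ becomes
\[
\sum_{s=1}^l\binom{i+l-s-1}{l-s}\mu_{i+l-s}\otimes\mu_s .\qedhere
\]
\end{proof}

For the one-term sequence $(p)$ we have $\beta_s=F_p(s)$. Normalize the measure on affine hyperplanes by the integer lattice. Then (1) and continuity give
\begin{equation}\label{eq:slice}
\int_{z_1+\dots+z_p=N}e^{-(\|z\|-N)/2}=\sum_{s=1}^pF_p(s)\mu_s(N)\qquad(N\ge0).
\end{equation}

\subsection{Gluing a tree}
Let $\G$ be a tree or an odd-cycle, and let $e$ be an edge not on a cycle. Let $\mathbf S$ be a tree component of $\G\setminus e$ with $p$ vertices. Let $\G'$ be obtained by shrinking $\mathbf S$ to a single vertex. Then $e$ is external in $\G'$, so arcs of $\G'$ have $|g_e|\le2$.

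\begin{proposition}\label{prop:glue}
The numbers $\nu_e(j)$ of $\G$ satisfy
\[
\sum_{j\ge1}\nu_e(j)x^j=\sum_{s=1}^pF_p(s)\,[\zeta^{s-1}]\ \Phi_{\G'}\Bigl(\frac{x}{1-x\zeta},\frac{x^2}{1-2x^2\zeta}\Bigr).
\]
\end{proposition}

\begin{proof}
Let $g'$ be the restriction of $g$ to $\G'$, and let $N=g_e\ge0$. The laminations $D(g)$ and $D(g')$ agree outside $\mathbf S$. A curve that enters $\mathbf S$ must end there, since it does not backtrack. Hence
\[
c_k(g)=c_k(g')\quad(k\ge1),\qquad c_0(g)=c_0(g')+\tfrac12\Bigl(\sum_{v\in\mathbf S}|d_v(g)|-N\Bigr).
\]
Colour $\mathbf S$ with $+1$ at the endpoint of $e$. For fixed $g'$, the remaining coordinates of $g$ parametrize the hyperplane $\sum_{v\in\mathbf S}y_v=N$ unimodularly. By \eqref{eq:slice}, integrating them out in \eqref{eq:int} leaves the integral for $\G'$ with the extra factor $\sum_sF_p(s)[\zeta^{s-1}]e^{\zeta N}$. As $N=c_1+2c_2$, the factor $e^{\zeta N}$ replaces $x^{-k}$ by $x^{-k}-k\zeta$.
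\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We first define the numbers in Theorem \ref{thm:main}. A Brauer graph with one cycle has genus zero, so we draw it in the plane. The \emph{tour} of $e$ is the following walk.
\begin{itemize}
\item If $\G$ is an odd-cycle and $e$ is not on the cycle, draw $e$ outside the cycle. The tour starts with $e$, follows the path to the cycle, goes once around it clockwise, and returns along the path, ending with $e$.
\item If $e$ lies on the cycle of an even-cycle, the tour starts with $e$, goes once around the cycle, and ends by traversing $e$ a second time.
\end{itemize}
A \emph{branch} at passage $i$ is the set of vertices separated from $v_i$ by an edge at $v_i$ which is not on the tour.

\begin{definition}\label{def:r}
An odd passage of the tour has one \emph{left block}, the union of $\{v_i\}$ and its left branches. Each of its right branches is a \emph{right block}. For an even passage, exchange left and right. Discard every right block which meets a left block; this happens only for odd-cycles. Let $\bb$ and $\bb'$ list the sizes of the left blocks and of the remaining right blocks, in the order in which they are passed. For an odd-cycle, put
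\[
r_a:=\sum_{i+l+i'+l'=a}\beta_{i,l}(\bb)\,\beta_{i',l'}(\bb').
\]
For an even-cycle, writing an overline for the reversed sequence, put
\[
r_{a,s}:=\sum_{i=0}^a\sum_{t=1}^s\binom{s-1}{t-1}\Bigl(\kappa_{i,t}(\bb)\,\kappa_{a-i,s+1-t}(\overline{\bb'})+\kappa_{i,t}(\overline{\bb})\,\kappa_{a-i,s+1-t}(\bb')\Bigr).
\]
\end{definition}

Since $\bb$ is not empty, $r_a=0$ for $a\le0$.

\begin{example}\label{ex}
(1) Take a vertex with a loop $\ell$ and two external edges $e,f$, in the cyclic order $(e,f,\ell,\ell)$. Then $\bb=(1,1)$, $\bb'$ is empty and $(r_1,r_2)=(2,3)$. For the reversed ordering, $\bb=(2)$ and $(r_1,r_2)=(4,2)$. So, for $j=1,2,3,4$,
\[
\nu_e(j)=8,3,2,3\qquad\text{and}\qquad\nu_e(-j)=8,2,4,2 .
\]

(2) Take two parallel edges $e,e'$ and an external edge $f$, with cyclic order $(e,e',f)$ at the common vertex. Then $\{\bb,\bb'\}=\{(2),(1)\}$, and the non-zero numbers $r_{a,s}$ are $r_{0,1}=4$ and $r_{0,2}=2$. The sequence $(\nu_e(j))_{j\ge1}$ repeats $6,2,4,2,6,0$.
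\end{example}

\subsection{Proof of Theorem \ref{thm:main}}
Suppose that $e$ is an external edge of an odd-cycle or lies on the cycle of an even-cycle. The left blocks and the remaining right blocks partition the vertices, apart from the external endpoint of $e$ in the first case. Indeed, a vertex that is passed twice has one odd and one even passage.

If the edge $f$ leads to a branch, then $g_f$ is the sum of $\pm d_v$ over the vertices $v$ of that branch. So we can choose $z_v=\pm d_v$ such that the step belonging to each block is the sum of the $z_v$ over the block. List these numbers block by block, as a vector $z$ for the left blocks and a vector $z'$ for the right blocks. Let $h,\bar h$ and $h',\bar h'$ be given by \eqref{eq:h} for $(\bb,z)$ and $(\bb',z')$, and put $N:=g_e$.

The next two lemmas compute the integrand in \eqref{eq:int}. They are proved in Sections \ref{sec:odd} and \ref{sec:even}.

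\begin{lemma}\label{lem:odd}
Let $e$ be an external edge of an odd-cycle, and put $m:=h+\bar h+h'+\bar h'$. For $N\ge0$ we have
\[
c_1=\min\{N,m\},\qquad c_2=\tfrac12(N-c_1),\qquad c_0=\tfrac12(\|z\|+\|z'\|-c_1).
\]
\end{lemma}

\begin{lemma}\label{lem:even}
Let $e$ lie on the cycle of an even-cycle. Then $(N,z,z')$ identifies $\Z^{G_1}$ with the lattice of integer vectors satisfying $\sum z+\sum z'=0$. Put
\[
\delta:=\textstyle\sum z,\qquad m:=h+h',\qquad u:=\tfrac12(\|z\|+\|z'\|)-m .
\]
The open set $\{N>0,\ \delta\ne0\}$ has a locally finite cover by chambers. On this set,
\[
\sum_{i\ge0}\frac{c_i}{x^i}=
\begin{cases}
u+(m-N)+\dfrac Nx&\text{if }N\le m,\\[2mm]
u+\dfrac{m-|\delta|}{x}+\dfrac{|\delta|-\tau}{x^k}+\dfrac{\tau}{x^{k+1}}&\text{if }N=m+(k-1)|\delta|+\tau,
\end{cases}
\]
where $k\ge1$ and $0\le\tau\le|\delta|$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) The tree $\G'$ of Proposition \ref{prop:glue} has $q$ edges. Colour the external endpoint $v$ of $e$ by $-1$, so that $\alpha_v(T)=g_e(T)$ whenever this is positive. Theorem \ref{thm:joint}(1) gives $\Phi_{\G'}=\sum_tF_q(t)x_1^t$. Now apply Proposition \ref{prop:glue} and
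\begin{equation}\label{eq:coef}
[\zeta^{s-1}]\Bigl(\frac x{1-x\zeta}\Bigr)^t=\binom{t+s-2}{s-1}x^{t+s-1}.
\end{equation}

(2) By Theorem \ref{thm:joint}(2), each of the $F_n(j)$ vectors $\alpha\in\Z_{\ge0}^n$ with $|\alpha|=n-j$ accounts for $2^{j-1}$ complexes.

(3) First let $e$ be external. We evaluate \eqref{eq:int} by Lemma \ref{lem:odd}, using $dg=\frac12\,dN\,dz\,dz'$. By Proposition \ref{prop:ballot}(2), the image of $\omega_\bb\otimes\omega_{\bb'}$ under $m$ is $\sum_a r_a\mu_a$. Hence
\begin{align*}
\Phi_\G(x_1,x_2)&=\frac12\sum_ar_a\int\Bigl(\int_m^\infty e^{-\frac m{x_1}-\frac{N-m}{2x_2}}\,dN+\int_0^m e^{-\frac N{x_1}-\frac{m-N}2}\,dN\Bigr)d\mu_a(m)\\
&=\sum_ar_a\Bigl(x_1^ax_2+\sum_{t=1}^a2^{a-t}x_1^t\Bigr),
\end{align*}
where the second integral is evaluated by applying \eqref{eq:mu} to $m=N+(m-N)$.

For general $e$, the graphs $\G$ and $\G'$ have the same numbers $r_a$. So the formula follows from Proposition \ref{prop:glue}, \eqref{eq:coef} and
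\[
[\zeta^{s-1}]\Bigl(\frac x{1-x\zeta}\Bigr)^a\frac{x^2}{1-2x^2\zeta}=\sum_{i+l=s-1}2^l\binom{a+i-1}{i}x^{a+2+i+2l}.
\]

(4) We have $\bar h=h+\delta$ and $\bar h'=h'-\delta$. So $e^{-u}$ is the product of the densities of $\omega_\bb$ and $\omega_{\bb'}$. Moreover $m-|\delta|$ equals $h+\bar h'$ for $\delta>0$, and $\bar h+h'$ for $\delta<0$. Reversing and negating a vector exchanges $h$ and $\bar h$.

Apply Proposition \ref{prop:ballot}(3) to $\bb,\overline{\bb'}$ when $\delta>0$, and to $\overline{\bb},\bb'$ when $\delta<0$. On the hyperplane $\sum z+\sum z'=0$, the first factors are convolved and the densities in $|\delta|$ are multiplied. By \eqref{eq:mu}, the measure with density $e^{-u}$ on this hyperplane therefore has image $\sum r_{a,s}\,\mu_a\otimes\mu_s$ under $(m-|\delta|,|\delta|)$. Integrating $e^{-m}$ against it and using \eqref{eq:slice} with $N=0$, we get
\[
\sum_{a,s}r_{a,s}=F_n(1)=\binom{2n-2}{n-1}.
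\]

Now evaluate \eqref{eq:int} for $x_k=x^k$ with $0<x<1$, using Lemma \ref{lem:even} and \eqref{eq:mu}. The term $\mu_a\otimes\mu_s$ contributes $\sum_{i=1}^{a+s}x^i$ from the region $N\le m$. From the region with index $k\ge1$ it contributes
\[
\sum_{i=1}^sx^{a}\,x^{(k+1)i}\,x^{k(s+1-i)}=\sum_{i=1}^sx^{a+k(s+1)+i}.
\]
In total it contributes each $x^j$ with $j\ge1$ once, except for those with $j-a\in(s+1)\Z_{>0}$.

(5) Colour $\G$ properly. Let $S$ be the vertex set of the component of $\G\setminus e$ containing the endpoint of $e$ of colour $+1$. Then $g_e=\sum_{v\in S}y_v$. Every arc has $y=\one_u-\one_v$, hence $|g_e|\le1$. So $\nu_e(j)=0$ for $j>n$.

Suppose that $\nu_e(j)$ is finite for some $1\le j\le n$. Let $f$ be an edge on the cycle. On a chamber we have $\|y\|=2\sum t_i$. So there is $K>0$ such that $g_f\le K\|y\|$ on all chambers counted by $\nu_e(j)$.

Let $\delta$ be the linear form of Lemma \ref{lem:even} for $f$. Up to sign, it is the sum of the $y_v$ over a set containing some but not all vertices of the cycle. It is therefore not proportional to $g_e$. Let $O$ be the open set where $y_v>0$ on $S$ and $y_v<0$ off $S$. For a suitable sign, the open convex set
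\[
U:=\{\pm\delta>0,\ g_f>K\|y\|\}
\]
meets both $O$ and the hyperplane $g_e=0$. By Lemma \ref{lem:even}, it has a locally finite cover by chambers.

A chamber whose interior meets $U\cap O$ has $g_e(T)=n$. Some chamber in $\{g_e\ge0\}$ meeting $U$ has a facet in the hyperplane $g_e=0$, and then $g_e(T)=1$. A generic segment in $U\cap\{g_e>0\}$ joins these two through finitely many chambers, with consecutive ones sharing a facet. At each facet, $g_e(T)$ changes by at most one. So a chamber with $g_e(T)=j$ meets $U$, contradicting the choice of $K$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:odd}}\label{sec:odd}
By homogeneity and continuity we may assume that $g$ is integral. We have $c_1+2c_2=N$ and $c_0+c_1+c_2=\frac12(N+\|z\|+\|z'\|)$. So it suffices to prove $c_2=\frac12(N-m)_+$.

Let $v_0$ be the external endpoint of $e$, and let $\theta\in\Z^{G_1}$ be the alternating sum of the edges of the tour. Then $d(\theta)=2\one_{v_0}$. An arc $\gamma$ with $g_e=2$ has both ends at $v_0$, so $g(\gamma)=\theta$. Thus $\gamma$ is unique, and it follows the tour in exactly one direction. Hence $c_2$ is the number of strands on $e$ that follow the tour.

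If $D(g)$ contains $\gamma$, then $D(g\pm\theta)$ is obtained by adding or removing a copy of $\gamma$. Adding $\theta$ increases $N$ by $2$ and fixes $z,z'$. It therefore suffices to prove $N-2c_2=m$ for fixed $z,z'$ and large $N$.

Let $e_1,\dots,e_k$ be the path from $v_0$ to the cycle, ending at the vertex $o$. Let $f$ and $f'$ be the first and last cycle edges on the tour. Compute all values with $\lambda=0$. The left values $P_0=0,P_1,\dots,P_r$ are the partial sums of $z$ over the left blocks, so they do not depend on $N$. By \eqref{eq:sum}, the right values are $N+O(1)$ on the path and $N/2+O(1)$ on the cycle.

Only two right steps depend on $N$. There is one in each passage through $o$, namely the step involving the other half-edge of the cycle. The right values of size $N/2+O(1)$ are those between these two steps. Call them $Q_0,\dots,Q_s$. Their successive differences are the steps of the right blocks that were not discarded. Replacing $0$ by $\lambda$ adds $\lambda$ to every left value and subtracts it from every right value. So Lemma \ref{lem:walk} gives, for large $N$,
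\begin{equation}\label{eq:c2}
c_2=\min_iP_i+\min_iQ_i+1 .
\end{equation}

For $i\le k$, let $\lambda_i^*,\rho_i^*$ be the values on $e_i$ on the way back. By \eqref{eq:sum}, we may put
\[
\Delta_i:=\rho_i-\lambda_i^*=\rho_i^*-\lambda_i .
\]
For $i<k$, the right branches of the odd passage through $v_i$ are the left branches of the even one. If $i$ is odd, this gives $\rho_{i+1}-\rho_i=\lambda^*_{i+1}-\lambda^*_i$. If $i$ is even, it gives $\rho^*_{i+1}-\rho^*_i=\lambda_{i+1}-\lambda_i$. Hence $\Delta_k=\Delta_1=N-1-P_0-P_r$.

If $k$ is odd, let $\sigma$ be the sum of the coordinates of $g$ at the edges leading to those right branches of passage $k$ that lie outside the cycle. Then
\[
Q_0=\rho_k+\sigma+g_{f'},\qquad Q_s=-g_{f'}-1-(\lambda_k^*+\sigma).
\]
If $k$ is even, let $\sigma$ be the corresponding sum for the left branches of passage $k$. Then
\[
Q_0=g_f-1-(\lambda_k-\sigma),\qquad Q_s=\rho_k^*-\sigma-g_f .
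\]
In both cases $Q_0+Q_s=\Delta_k-1=N-2-P_0-P_r$. Together with \eqref{eq:c2}, this gives
\[
N-2c_2=(P_0+P_r-2\min_iP_i)+(Q_0+Q_s-2\min_iQ_i)=(h+\bar h)+(h'+\bar h').
\]
The right side is $m$. \qed

\subsection{Proof of Lemma \ref{lem:even}}\label{sec:even}
Applying \eqref{eq:sum} at both ends of the tour gives $\sum z+\sum z'=0$. The $d_v$ satisfy only one linear relation up to scalar, so $(z,z')$ is a rearrangement of $\pm y$. This proves the first claim.

Let $g$ be integral with $N>0$ and $\delta\ne0$. Between two successive strands on $e$, a curve goes once around the cycle, because it does not backtrack. By Lemma \ref{lem:walk}, the strand in position $\lambda$ follows the tour if and only if $h\le\lambda\le N-1-h'$, and it then returns in position $\lambda+\delta$. So $D(g)$ has no closed curve. Counting the strands that follow the tour $k$ times in succession, we get
\[
\sum_{i>k}(i-k)c_i=\bigl(N-m-(k-1)|\delta|\bigr)_+\qquad(k\ge1).
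\]
We also have $\sum_iic_i=N$ and $\sum_ic_i=u+m$. These equations determine the $c_i$.

If $N\le m$, there are $N$ arcs with $g_e=1$ and $u+m-N$ arcs with $g_e=0$. In the second case of the lemma, there are $\tau$ arcs with $g_e=k+1$ and $|\delta|-\tau$ arcs with $g_e=k$, a further $m-|\delta|$ arcs with $g_e=1$, and $u$ arcs with $g_e=0$. This proves the formula at lattice points.

Only finitely many arcs have $g_e$ in a given bounded range, since $(g_e,d)$ is injective. So, for each $K$, the rational points of the open set $\{0<N<m+K|\delta|,\ \delta\ne0\}$ lie in finitely many chambers. Chambers are closed, so they cover this set. The formula extends to real points by homogeneity and continuity. \qed

\subsection{Proof of Theorem \ref{thm:general}}\label{sec:general}
Suppose that some component of $\G\setminus e$ is neither a tree nor an odd-cycle. Its algebra has infinitely many basic $2$-tilting complexes \cite{AAC}. For $g_e=0$, the bracket rule for $\G$ is the bracket rule for the components of $\G\setminus e$. So the hyperplane $g_e=0$ contains infinitely many cones of dimension $n-1$. Each is a facet of a chamber in $\{g_e\ge0\}$, and this chamber has $g_e(T)=1$ by unimodularity.

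Otherwise $(g_e,d)$ is injective. Every basic $2$-tilting complex has $\|d\|=2n$. So each $\nu_e(j)$ is finite, and the vectors $g(T)$ lie in finitely many cosets of $\ker d\subseteq\Z^{G_1}$. If $\ker d=0$, we are done. If not, then $\ker d=\Z\eta$ with $\eta_e>0$. Fix $g^0$ with $\|d(g^0)\|=2n$, and put $D_N:=D(g^0+N\eta)$. It suffices to show that the set of $N>0$ for which $D_N$ consists of pairwise distinct arcs is eventually periodic.

Every curve of $D(\eta)$ is closed, and its $g$-vector is a positive multiple of $\eta$. So $D(\eta)$ is a single closed curve. Orient it and index its successive strands by $i\in\Z/L$. Then $D(N\eta)$ consists of $N$ parallel copies. We label its strands $(i,t)$, with $1\le t\le N$ from left to right.

For large $N$, the numbers of strands of $D_N$ and $D(N\eta)$ on each edge differ by a constant. Transfer the labels to $D_N$, starting from a fixed side of each edge. A constant number of strands stay unlabelled, or of labels unused.

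Apply Lemma \ref{lem:walk} to a single passage. The strands that turn from one half-edge to another form an interval, which is translated onto an interval of the second half-edge. Up to additive constants, the ends of these intervals are maxima or minima of integral linear forms in $g$. For $D_N$ with $N$ large, they are therefore affine functions of $N$, with the same integer slopes as for $D(N\eta)$. Hence there are integers $K$ and $s_i$ with the following properties for all large $N$.
\begin{itemize}
\item The strand $(i,t)$ is followed by $(i+1,t+s_i)$ whenever $K<t\le N-K$.
\item All other junctions and all spirals involve only unlabelled strands and strands with $t$ or $N-t$ bounded. When the latter are indexed by $t$ or $N-t$ respectively, the pattern of these junctions and spirals does not depend on $N$.
\end{itemize}

Put $\delta:=\sum_is_i$. If $\delta=0$, then $D_N$ has a closed curve for all large $N$. Otherwise the junctions of the first kind form paths between labels with $t$ bounded and labels with $N-t$ bounded, and $t$ changes by $\delta$ in each round. Replacing $N$ by $N+|\delta|$ lengthens each path by one round and does not change the indices of its ends.

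So, along each residue class modulo $|\delta|$, the curves of $D_N$ correspond to one another for large $N$, closed curves to closed curves, and their $g$-vectors are affine functions of $N$. Two affine functions either coincide or differ for all large $N$. Since an arc is determined by its $g$-vector, the property of consisting of pairwise distinct arcs is eventually constant on each residue class. \qed

\end{document}
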